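\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Quark mixing with two effective parameters from three Higgs doublets and modular $S_3$ at $\tau=i$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Modular $S_3$ with three Higgs doublets at $\tau=i$ is known to accommodate $V_{CKM}$ with four effective parameters, once relations among the couplings are chosen by hand. We present two setups that need fewer parameters and keep every invariant Yukawa operator. The first has three effective parameters. It gives a nearly right unitarity triangle for generic complex couplings and generic vacuum phases. The second adds a CP symmetry and gauge singlets that align the vacuum. In a decoupling limit it has two effective parameters, so that eight real numbers describe the ten quark observables. The triangle then follows from $|V_{us}|$ and $m_d/m_s$, with $(\alpha,\beta,\gamma)=(89.5^\circ,23.1^\circ,67.4^\circ)$ at tree level. The values of $\beta$ and $\gamma$ are within $1\sigma$ of the direct measurements.
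\end{abstract}

\noindent{\small\textbf{\textit{Keywords---}} Modular symmetry, $S_3$, three Higgs doublets, $V_{CKM}$ matrix, unitarity triangle}

\section{Introduction}

The Standard Model takes six quark masses and four mixing parameters from experiment. A flavor model relates them only if its mass matrices depend on fewer than ten real numbers. Modular symmetry \cite{Feruglio} is a candidate for such a reduction, and its smallest non-Abelian version is $\Gamma_2\simeq S_3$ \cite{KTT}.

Cer\'on and Mondrag\'on \cite{CM} recently combined modular $S_3$ at $\tau=i$ with the three Higgs doublets of the conventional $S_3$ model \cite{Kubo}. They reach a Hermitian texture by imposing relations such as $C_6=-4(v_2/v_s)C_5$ between couplings and vacuum expectation values (VEVs). The parameters left after fixing the six masses are called effective parameters. Their setup with three effective parameters fails. The one with four fits $V_{CKM}$, but has as many parameters as observables.

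Another recent $S_3$ model uses ten parameters for the eight dimensionless observables \cite{BM}. With larger groups and holomorphic modular forms, the most economical viable quark models that we know of have nine real parameters in total \cite{DLLW,PT,VP}. With non-holomorphic forms of $T'$ and a fitted modulus, eight have been reached \cite{QLD}.

A separate line of work starts from the observation that the angle $\alpha$ of the unitarity triangle is close to $90^\circ$. This follows from textures with a purely imaginary entry \cite{MS,AKMS,Mimura}, which can come from VEVs aligned by discrete symmetries \cite{AKLS}. Arkani-Hamed, Figueiredo, Hall and Manzari \cite{AFHM} classified the textures with nine entries and one special phase. They also obtain eight-parameter ans\"atze by fixing a ratio of entries to a value such as $i\tan(\pi/8)$, and leave the construction of models for later work. Harrison and Scott \cite{HS} had imposed a condition of this kind in a seven-parameter Hermitian ansatz.

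Here we keep the group, the Higgs representations and the modulus of Ref.~\cite{CM}, and change the weights and the quark assignments. We obtain two results.
\begin{itemize}
\item With three effective parameters, $\alpha\simeq90^\circ$ holds although no coupling or VEV is given a special phase. The constructions above need such a phase, and we have not found this mechanism in the literature.
\item With two effective parameters, both independent angles of the triangle are given in closed form. To our knowledge, the total of eight parameters is the lowest for modular $S_3$ and for any viable quark model built from holomorphic forms. It equals the count of the non-holomorphic model of Ref.~\cite{QLD} and does not go below it.
\end{itemize}
The possibility of violating CP at a fixed point by means of several Higgs fields was pointed out, for $\tau=\omega$, in Ref.~\cite{KKTU}.

Section~\ref{sec:mod} fixes the conventions. Section~\ref{sec:model} gives the vacuum and the Yukawa sector. In Section~\ref{sec:calc} we reduce the mass matrices of both setups, calculate $V_{CKM}$ and compare it with the data.

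\section{Modular group and modular forms at $\tau=i$}
\label{sec:mod}

Under $\tau\to(a\tau+b)/(c\tau+d)$, a field of modular charge $k$ is multiplied by $(c\tau+d)^{-k}$ and by a matrix $\rho$ of $S_3$. Its conjugate, multiplied by $(2\,\mathrm{Im}\,\tau)^{-k}$, has charge $-k$. An operator whose charges add up to $k$ must be accompanied by a modular form of weight $k$.

As in Ref.~\cite{CM}, we assume that the couplings are holomorphic modular forms of level 2, that the kinetic terms are minimal, and that $\tau=i$. We work at tree level. Powers of $\mathrm{Im}\,\tau$ are absorbed in the couplings.

From a doublet $(z_1,z_2)$ in the real basis of Ref.~\cite{CM} we form $z_\pm=(z_2\pm iz_1)/\sqrt2$. With $\omega=e^{2\pi i/3}$, the generators become
\begin{equation}
\rho(T)=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\rho(S)=\begin{pmatrix}0&\omega^2\\ \omega&0\end{pmatrix}.
\end{equation}
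The singlets contained in the product of two or three doublets are
\begin{equation}
\begin{aligned}
\mathbf 1:&\quad x\cdot y=x_+y_-+x_-y_+, &(xyz)&=x_+y_+z_++x_-y_-z_-,\\
\mathbf 1':&\quad x\wedge y=i(x_+y_--x_-y_+),\quad &(xyz)'&=i(x_+y_+z_+-x_-y_-z_-).
\end{aligned}
\end{equation}
All four have real coefficients in the real basis. Imposing CP therefore makes the Yukawa couplings below real \cite{NPPT}.

Every modular form of level 2 is a polynomial in one doublet $Y$ of weight 2 \cite{Feruglio,KTT}. There are no forms of odd or negative weight, and the lowest multiplets are
\begin{equation}
\begin{array}{c|cccc}
\text{weight}&0&2&4&6\\ \hline
\mathbf 1&1&-&Y\cdot Y&(YYY)\\
\mathbf 1'&-&-&-&(YYY)'\\
\mathbf 2&-&Y&(Y_-^2,Y_+^2)&(Y\cdot Y)\,Y
\end{array}
\label{forms}
\end{equation}
The point $\tau=i$ is fixed by $S$, so $Y(i)=-\rho(S)Y(i)$, which gives $Y_+=e^{i\pi/3}Y_-$. The components $Y_{1,2}(i)$ are real and nonzero, so $Y_-=Y_+^*$. After a real normalization,
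\begin{equation}
Y_\pm(i)=\zeta^{\pm1},\qquad \zeta=e^{i\pi/6},\qquad Y\cdot Y=2,\qquad (YYY)=0 .
\label{Yi}
\end{equation}

\section{Three Higgs doublets with modular $S_3$}
\label{sec:model}

Two Higgs fields form an $S_3$ doublet $H$ of charge 0. The third, $H_s$, is a trivial singlet of charge 1. We write their VEVs as $v_\pm/\sqrt2$ and $v_s/\sqrt2$, with
\begin{equation}
v_+>0,\qquad v_-=r\,e^{i\psi}v_+,\qquad v_s=|v_s|e^{i\xi}.
\label{vevs}
\end{equation}
The data will require $r\approx0.004$--$0.005$. The up quarks couple to $\tilde H_{1,2}=i\sigma_2H_{1,2}^*$, for which
\begin{equation}
\langle\tilde H_\pm\rangle=v_\mp^*/\sqrt2 .
\label{tilde}
\end{equation}

\subsection{Higgs potential and vacuum alignment}
\label{sec:pot}

Setup 1 does not depend on the origin of the VEVs. Setup 2 needs the phases $\psi$ and $\xi$, which we now derive from a renormalizable potential. The method of fixing phases by discrete symmetries and CP is that of Ref.~\cite{AKLS}.

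We impose CP and add four gauge-singlet multiplets:
\begin{itemize}
\item a real $S_3$ doublet $(\sigma,\sigma^*)$ of charge 0;
\item a real CP-odd field $\chi$ in the $\mathbf 1'$, of charge 0;
\item two complex trivial singlets $N_1$ and $N_2$, of charges 1 and 0.
\end{itemize}
A $Z_4$ symmetry acts as $N_1\to iN_1$, $N_2\to-iN_2$ and leaves all other fields fixed. None of the new fields has a renormalizable coupling to quarks.

As shown in Appendix~\ref{app}, their most general potential is
\begin{equation}
V_S=P\big(|\sigma|^2,\chi^2,|N_1|^2,|N_2|^2\big)-\mu\,\mathrm{Re}\,\sigma^3-\lambda_1\mathrm{Re}\,N_1^4-\lambda_2\mathrm{Re}\,N_2^4,
\label{VS}
\end{equation}
where $P$ is a real quadratic polynomial. All four VEVs are nonzero in an open region of parameters, for instance near $P=\sum_a(x_a-f^2)^2$ with small $\mu$ and $\lambda_{1,2}$. Each phase occurs in exactly one term. Hence, for $\mu\neq0$ and $\lambda_{1,2}>0$, every global minimum has real $\sigma^3$ and positive $N_{1,2}^4$.

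The most general mass terms of the doublets in this background are
\begin{align}
V_2={}&M_+^2|H_+|^2+M_-^2|H_-|^2+M_s^2|H_s|^2\notag\\
&+\Big[A\,H_-^\dagger H_++B\,\big(\zeta H_+^\dagger+\zeta^{-1}H_-^\dagger\big)H_s+\text{h.c.}\Big],
\label{V2}
\end{align}
with $M_\pm^2=M^2\pm\mu_\chi\chi$, $A=\mu_\sigma\sigma+\lambda_\sigma\sigma^{*2}$ and $B=\lambda_NN_1N_2$. All the coefficients are real. At the minimum, $A^3$ and $B^2$ are therefore real.

We take the usual decoupling limit. Two doublets are much heavier than the electroweak scale, and $M_+^2$ is adjusted so that the third is light. The VEVs then lie along the null vector of the mass matrix in Eq.~(\ref{V2}). The rows of $H_-$ and $H_s$ give
\begin{equation}
M_-^2v_-+Av_++B\zeta^{-1}v_s=0,\qquad M_s^2v_s+B^*(\zeta^{-1}v_++\zeta v_-)=0,
\end{equation}
with solution
\begin{equation}
\frac{v_-}{v_+}=-\frac{A-\zeta^{-2}|B|^2/M_s^2}{M_-^2-|B|^2/M_s^2},\qquad
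\frac{v_s}{v_+}=-\frac{B^*\zeta^{-1}}{M_s^2}\Big(1+\zeta^2\frac{v_-}{v_+}\Big).
\end{equation}
It follows that
\begin{equation}
\psi\in\frac{\pi}{3}\mathbb Z+O(\kappa),\qquad \zeta^2e^{2i\xi}=\pm1+O(r),
\label{phases}
\end{equation}
where
\begin{equation}
\kappa=\frac{|B|^2}{|A|M_s^2}\simeq\frac{1}{r}\,\frac{|v_s|^2}{v_+^2}\,\frac{M_s^2}{M_-^2}.
\end{equation}
Setup 2 is defined by $\kappa\ll1$, which holds when $H_-$ is sufficiently heavier than $H_s$. For example, $M_-=10M_s$ and $|v_s|=0.05\,v_+$ give $\kappa<0.007$. The ratio $r\simeq|A|/M_-^2$ remains free.

\subsection{Assignments and mass matrices}

The assignments are listed in Table~\ref{tab:asg}. The doublet $\overline Q$ contains the first and third families, and $\overline Q_0$ is mostly the second. The two setups differ only in the light right-handed down quarks.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccccc|cc|c}
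\hline
&\multicolumn{8}{c|}{Both setups}&\multicolumn{2}{c|}{Setup 1}&Setup 2\\
&$H$&$H_s$&$\overline Q$&$\overline Q_0$&$u_R$&$c_R$&$t_R$&$b_R$&$d_R$&$s_R$&$D_R$\\ \hline
$S_3$&$\mathbf2$&$\mathbf1$&$\mathbf2$&$\mathbf1$&$\mathbf1$&$\mathbf1'$&$\mathbf1$&$\mathbf1'$&$\mathbf1$&$\mathbf1$&$\mathbf2$\\
$k$&0&1&0&3&0&2&2&0&2&$-4$&0\\ \hline
\end{tabular}
\caption{Representations and modular charges.}
\label{tab:asg}
\end{table}

Every right-handed quark $q$ has an even charge $k$. Thus $\overline Q$ couples only to $H$, and $\overline Q_0$ only to $H_s$. The operators $\overline QHq$ and $\overline Q\tilde Hq$ need a form of weight $k$. The operator $\overline Q_0\tilde H_sq$ needs weight $k+2$, and $\overline Q_0H_sq$ needs weight $k+4$.

By Eq.~(\ref{forms}), $\overline Q_0$ cannot couple to $u_R$, since there is no singlet of weight 2. It cannot couple to $c_R$ or $b_R$, since there is no $\mathbf 1'$ of weight 4. The complete Yukawa Lagrangian is then
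\begin{align}
-\mathcal L={}&C_u(\overline Q\cdot\tilde H)u_R+C_c(\overline Q\tilde HY)'c_R+C_t(\overline Q\tilde HY)t_R+C_0(Y\cdot Y)\overline Q_0\tilde H_st_R\notag\\
&+C_b(\overline Q\wedge H)b_R+\mathcal O_{1,2}+\text{h.c.},
\end{align}
where, in Setups 1 and 2 respectively,
\begin{align}
\mathcal O_1&=C_d(\overline QHY)d_R+C_s\overline Q_0H_ss_R+C'(YYY)\overline Q_0H_sd_R,\\
\mathcal O_2&=C_d(\overline QHD_R)+C_s\overline Q_0H_s(YYD_R).
\end{align}
The $C'$ term vanishes at $\tau=i$. With the rows ordered as $(\overline Q_+,\overline Q_0,\overline Q_-)$, Eqs.~(\ref{Yi}) and (\ref{tilde}) give
\begin{equation}
\sqrt2M^{(u)}=\begin{pmatrix}
C_uv_+&iC_c\zeta v_-^*&C_t\zeta v_-^*\\
0&0&2C_0v_s^*\\
C_uv_-^*&-iC_c\zeta^{-1}v_+&C_t\zeta^{-1}v_+
\end{pmatrix},
\end{equation}
\begin{align}
\sqrt2M^{(d)}_1&=\begin{pmatrix}
C_d\zeta v_+&0&iC_bv_-\\ 0&C_sv_s&0\\ C_d\zeta^{-1}v_-&0&-iC_bv_+
\end{pmatrix},\\
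\sqrt2M^{(d)}_2&=\begin{pmatrix}
C_dv_+&0&iC_bv_-\\ C_s\zeta^2v_s&C_s\zeta^{-2}v_s&0\\ 0&C_dv_-&-iC_bv_+
\end{pmatrix}.
\end{align}
The magnitude $|v_s|$ appears only multiplied by $C_0$ or $C_s$, so it is not an independent parameter of these matrices.

\section{Calculation of the mass textures}
\label{sec:calc}

Multiply the three rows of both mass matrices by $\zeta^{-1}$, $\zeta^{-1}e^{i\xi-i\arg(C_0/C_t)}$ and $1$. Then remove the overall phase of each column. With $\varphi=\psi-\pi/6$, this gives
\begin{equation}
M^{(u)}=\begin{pmatrix}
K_u&-K_c\,re^{-i\varphi}&K_t\,re^{-i\varphi}\\
0&0&K_t\,\epsilon\\
K_u\,re^{-i\varphi}&K_c&K_t
\end{pmatrix},\qquad
M^{(d)}_{j3}=K_b\begin{pmatrix}-re^{i\varphi}\\0\\1\end{pmatrix},
\end{equation}
where $\epsilon$ and the $K$'s are positive. The same $r$ appears in both sectors, with opposite phases, because of Eq.~(\ref{tilde}).

Next we act on the left of both matrices with the unitary matrix
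\begin{equation}
W=\frac{1}{\sqrt{1+r^2}}\begin{pmatrix}1&0&re^{i\varphi}\\0&\sqrt{1+r^2}&0\\-re^{-i\varphi}&0&1\end{pmatrix}.
\end{equation}
This leaves $V_{CKM}$ unchanged and brings the $b_R$ column to the third axis. Up to relative corrections of order $r^2\approx2\times10^{-5}$,
\begin{equation}
\bar M^{(u)}=\begin{pmatrix}
K_u&2iK_c\,r\sin\varphi&2K_t\,r\cos\varphi\\
0&0&K_t\,\epsilon\\
0&K_c&K_t
\end{pmatrix}.
\label{Mu}
\end{equation}
The only rephasing-invariant phase of this matrix is that of
\begin{equation}
\frac{\bar M_{12}\bar M_{33}}{\bar M_{13}\bar M_{32}}=\frac{e^{i\varphi}-e^{-i\varphi}}{e^{i\varphi}+e^{-i\varphi}}=i\tan\varphi .
\label{thales}
\end{equation}
It equals $\pm\pi/2$ for every $\varphi$ with $\sin2\varphi\neq0$.

Equation~(\ref{thales}) is Thales' theorem. The fields $t_R$ and $c_R$, in the $\mathbf 1$ and the $\mathbf 1'$, select the opposite points $\pm re^{-i\varphi}$ of a circle. The field $b_R$ selects a third point $-re^{i\varphi}$ on the same circle, from which the diameter is seen at a right angle. A similar ratio of a difference to a sum was suggested in Ref.~\cite{AFHM} to produce $\tan(\pi/8)$ from VEVs with $Z_8$ phases. Here the equality of the magnitudes is automatic and the phase is arbitrary.

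Changing the sign of $\varphi$ conjugates Eq.~(\ref{Mu}), and shifting $\varphi$ by $\pi$ only changes signs. We therefore take $0<\varphi<\pi/2$, which gives the observed sign of CP violation.

\subsection{Setup 1}

The couplings may be complex, and $\psi$ and $\xi$ are arbitrary. After the transformations above, the only off-diagonal entry of the down matrix is the 31 entry, of order $rK_d$. It induces a left-handed mixing of order $rm_d^2/m_b^2<10^{-8}$, which we drop. Thus
\begin{equation}
\bar M^{(d)}_1=\mathrm{diag}(K_d,K_s,K_b).
\end{equation}
Together with Eq.~(\ref{Mu}), this is a nine-entry texture with phase $\pi/2$, of the type considered in Ref.~\cite{AFHM}. The six $K$'s are fixed by the masses, and the three effective parameters are $\epsilon$, $r$ and $\varphi$.

\subsection{Setup 2}

Now the couplings are real and Eq.~(\ref{phases}) holds. Modulo $\pi$, the degenerate minima of $V_S$ give $\varphi=\pm\pi/6$ or $\pi/2$. We choose
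\begin{equation}
\varphi=\pi/6 .
\end{equation}
After the rephasing of the rows, the ratio of the 21 and 11 entries of $M^{(d)}_2$ is a real multiple of $\zeta^2e^{2i\xi}$. By Eq.~(\ref{phases}) it is real. Its sign changes with that of $C_s$, and we choose it negative. Then
\begin{equation}
\bar M^{(d)}_2=\begin{pmatrix}K_d&0&0\\-K_s&K_s&0\\0&0&K_b\end{pmatrix}.
\end{equation}
We have dropped 31 and 32 entries of order $rK_d$, which induce mixings of order $rm_dm_s/m_b^2<10^{-7}$. The two effective parameters are $\epsilon$ and $r$.

The light block of $\bar M^{(d)}_2\bar M^{(d)\dagger}_2$ is
\begin{equation}
\begin{pmatrix}K_d^2&-K_dK_s\\-K_dK_s&2K_s^2\end{pmatrix}.
\end{equation}
Its determinant gives $K_dK_s=m_dm_s$, so the off-diagonal entry is fixed by the masses. For $K_d\ll K_s$ the unnormalized eigenvectors are
\begin{equation}
|d\rangle=(1,g,0)^T,\qquad|s\rangle=(-g,1,0)^T,\qquad|b\rangle=(0,0,1)^T,
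\label{down}
\end{equation}
where $g\simeq m_d/m_s$ is the small root of
\begin{equation}
\frac{g}{1+g^2}=\frac{m_dm_s}{m_s^2-m_d^2}.
\label{g}
\end{equation}
Equation~(\ref{down}) also describes Setup 1, with $g=0$.

\subsection{The $V_{CKM}$ matrix}

The first column of Eq.~(\ref{Mu}) affects the mixing only at order $m_u^2/m_c^2$. Write the other two as $K_cx_c$ and $K_tx_t$, and let $w=K_c^2/K_t^2$. Their contribution to $\bar M^{(u)}\bar M^{(u)\dagger}/K_t^2$ obeys the identity
\begin{equation}
x_tx_t^\dagger+w\,x_cx_c^\dagger=(1+w)\,nn^\dagger+\frac{w}{1+w}\,\Delta\Delta^\dagger,
\label{split}
\end{equation}
where
\begin{equation}
n=\frac{x_t+wx_c}{1+w}=(hz_t,\,h,\,1)^T,\qquad \Delta=x_t-x_c=\epsilon\,(z_c,\,1,\,0)^T,
\end{equation}
and we have defined
\begin{equation}
h=\frac{\epsilon}{1+w},\qquad p=\frac{2r}{\epsilon},\qquad z_c=pe^{-i\varphi},\qquad z_t=p(\cos\varphi+iw\sin\varphi).
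\end{equation}
The heaviest eigenvector of Eq.~(\ref{split}) is $n+O(w\epsilon^2)\Delta$. The lightest is orthogonal to both $n$ and $\Delta$. Hence
\begin{equation}
\langle t|\propto(hz_t^*,\,h,\,1),\qquad \langle u|\propto\big(1,\,-z_c,\,h(z_c-z_t)\big).
\label{up}
\end{equation}
Up to relative corrections of order $h^2$, the masses are
\begin{equation}
m_t=K_t\sqrt{1+w},\qquad \frac{m_c}{m_t}=h\sqrt{w(1+p^2)},\qquad m_u=\frac{K_u}{\sqrt{1+p^2}}.
\label{masses}
\end{equation}

The products of the vectors in Eqs.~(\ref{up}) and (\ref{down}) give the first and third rows of $V_{CKM}$:
\begin{equation}
\begin{aligned}
V_{ud}&=\frac{1-gz_c}{\sqrt{(1+p^2)(1+g^2)}},&\qquad V_{td}&=\frac{h\,(g+z_t^*)}{\sqrt{1+g^2}}\,V_{tb},\\
V_{us}&=-\frac{g+z_c}{\sqrt{(1+p^2)(1+g^2)}},& V_{ts}&=\frac{h\,(1-gz_t^*)}{\sqrt{1+g^2}}\,V_{tb},\\
V_{ub}&=-\frac{i\,hp\,(1+w)\sin\varphi}{\sqrt{1+p^2}},& V_{tb}&=\big[1+h^2(1+|z_t|^2)\big]^{-1/2}.
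\end{aligned}
\label{ckm}
\end{equation}
The second row follows from unitarity. The terms dropped in the diagonalization are of relative order $r^2$, $m_u^2/m_c^2$ and $w\epsilon^2\simeq m_c^2/m_t^2$, all below $10^{-4}$.

The shape of the unitarity triangle is fixed by
\begin{equation}
R\,e^{i\alpha}\equiv-\frac{V_{td}V_{tb}^*}{V_{ud}V_{ub}^*}
=\frac{i\,(1+p^2)\,V_{tb}^2}{(1+w)\,p\sin\varphi}\;\frac{g+z_t^*}{1-gz_c},
\qquad \tan\beta=\frac{\sin\alpha}{R-\cos\alpha}.
\label{R}
\end{equation}
Taking the argument, we find
\begin{equation}
\alpha=\frac\pi2-\arctan\frac{wp\sin\varphi}{g+p\cos\varphi}-\arctan\frac{gp\sin\varphi}{1-gp\cos\varphi}.
\label{alpha}
\end{equation}

In Setup 1, $g=0$ and $p=\tan\theta_{12}$, while $h$ and $\varphi$ are fixed by $|V_{cb}|$ and $|V_{ub}|$. The prediction is $\alpha=\pi/2-\arctan(w\tan\varphi)$, where $w\simeq(m_c/m_t)^2/|V_{cb}|^2$ is below $0.01$.

In Setup 2, $\varphi=\pi/6$ and $g$ is given by Eq.~(\ref{g}). The relation $|V_{us}/V_{ud}|=\tan\theta_{12}\equiv t_{12}$ makes $p$ the positive root of
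\begin{equation}
(1-g^2t_{12}^2)\,p^2+\sqrt3\,g\,(1+t_{12}^2)\,p+g^2-t_{12}^2=0 .
\label{p}
\end{equation}
Equation~(\ref{R}) then predicts both $\alpha$ and $\beta$. If terms of relative order $p^2$, $gp$ and $w$ are dropped, it reduces to $g+pe^{i\pi/6}=|V_{us}|e^{i\beta}$, and the two sum rules read
\begin{equation}
\alpha\simeq\frac\pi2,\qquad \sin\Big(\frac\pi6-\beta\Big)\simeq\frac{m_d}{2m_s|V_{us}|}.
\end{equation}
These are accurate to about half a degree. The numbers below are evaluated directly from Eqs.~(\ref{g})--(\ref{p}), with no numerical fit.

As inputs we use $\sin\theta_{12}=0.22501$ and $\sin\theta_{23}=0.04183$ \cite{PDG24}. Setup 1 also uses $\sin\theta_{13}=0.003732$. The Yukawa couplings at $M_Z$ in Ref.~\cite{AHS} give $m_d/m_s=0.05033$ and $m_c/m_t=0.00368$. Table~\ref{tab:par} lists the resulting parameters and Table~\ref{tab:res} the observables. The phase $\delta$ is obtained from $|V_{td}|=|s_{12}s_{23}-c_{12}c_{23}s_{13}e^{i\delta}|$.

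\begin{table}[ht]
\centering
\begin{tabular}{cccccccc}
\hline
&$g$&$p$&$h$&$w$&$\varphi$&$\epsilon$&$r$\\ \hline
Setup 1&0&0.23093&0.04112&0.0076&$23.6^\circ$&0.0414&0.00478\\
Setup 2&0.05058&0.18387&0.04151&0.0076&$30^\circ$&0.0418&0.00385\\ \hline
\end{tabular}
\caption{Parameters of the two setups.}
\label{tab:par}
\end{table}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cccc}
\hline
&Setup 1&Setup 2&Data\\ \hline
$10^3|V_{ub}|$&input&3.78&$3.732^{+0.090}_{-0.085}$\\
$10^3|V_{td}|$&8.69&8.69&$8.58^{+0.19}_{-0.17}$\\
$\delta$&1.178&1.177&$1.147\pm0.026$\\
$10^5\mathcal J$&3.16&3.20&$3.12^{+0.13}_{-0.12}$\\ \hline
$\alpha$&$89.81^\circ$&$89.54^\circ$&$(91.0\pm2.8)^\circ$\\
$\beta$&$22.74^\circ$&$23.06^\circ$&$(22.6\pm0.5)^\circ$\\
$\gamma$&$67.45^\circ$&$67.40^\circ$&$(66.4^{+2.7}_{-2.8})^\circ$\\ \hline
\end{tabular}
\caption{Tree-level results; $\mathcal J$ is the Jarlskog invariant. The first four data entries are from the global fit of Ref.~\cite{PDG24}. The angles $\beta$ and $\gamma$ are the direct measurements of Ref.~\cite{PDG26}, as quoted in Ref.~\cite{AFHM}, and $\alpha$ follows from them by unitarity.}
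\label{tab:res}
\end{table}

Setup 2 reproduces the six masses, $\theta_{12}$ and $\theta_{23}$ by construction. Its two predictions, $|V_{ub}|$ and $\delta$, differ from the global fit by $0.6\sigma$ and $1.2\sigma$. Neglecting correlations, this is $\chi^2=1.6$ for two degrees of freedom. Setup 1 has $\chi^2=1.4$ for one degree of freedom. The UTfit values quoted in Ref.~\cite{AHS} are less favorable: $\delta=1.139\pm0.023$ and $\alpha=(92.4\pm1.4)^\circ$ lie $1.6\sigma$ and $2.0\sigma$ from Setup 2.

A $2\%$ error in $m_d/m_s$ moves $\beta$ and $\gamma$ by about $0.1^\circ$. The $O(r)$ term in Eq.~(\ref{phases}) moves the angles by a similar amount. The $O(\kappa)$ term moves them by less than $0.3^\circ$ in the example of Section~\ref{sec:pot}.

We have not calculated loop corrections. The angles hardly run in the Standard Model \cite{AFHM}. Between $M_s$ and $M_-$ we expect relative effects of order $y_t^2\ln(M_-/M_s)/8\pi^2$, which would be about one degree in the same example. Non-minimal kinetic terms would also change the predictions, as in other modular models \cite{CRR}.

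\section{Conclusions}

Modular $S_3$ with three Higgs doublets at $\tau=i$ can describe quark mixing with fewer than four effective parameters, and without relations imposed among the Yukawa couplings. With three effective parameters, the unitarity triangle is nearly right because up and down quarks couple to conjugate Higgs fields. With the aligned vacuum, the phase $\pi/6$ of $Y(i)$ and the ratio $m_d/m_s$ also fix $\beta$. The ten quark observables then depend on seven real couplings and one ratio of VEVs.

The second setup requires gauge singlets, a $Z_4$ symmetry, heavy extra doublets and two discrete choices, namely the vacuum and one sign. In the limit considered, the continuous parameters of the scalar sector affect the predictions only through $r$. As in Ref.~\cite{CM}, the mass hierarchies are put into the couplings and the value of $\tau$ is assumed. The assignments were chosen with the present data known, so the real test lies in better measurements. A value of $\gamma$ several degrees below $67^\circ$ would exclude both setups. The one-loop matching at the heavy Higgs thresholds is needed for a sharper test.

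\appendix
\section{Terms of the scalar potential}
\label{app}

Consider a monomial of degree at most four in the gauge singlets. Let $n_j$ be the number of factors $N_j$ minus the number of factors $N_j^*$. The $Z_4$ symmetry requires $n_1\equiv n_2\pmod4$. The modular charge is $n_1$, and it must be even. Up to conjugation there are three cases.
\begin{itemize}
\item If $n_1=4$, the monomial is $N_1^4$. It is multiplied by $Y\cdot Y$, which is real at $\tau=i$.
\item If $n_1=2$, then $n_2=\pm2$ and the degree is already four. The term would need a singlet form of weight 2, which does not exist.
\item If $n_1=0$, the coefficient is a constant. Either the monomial is $N_2^4$, or it contains the $N_j$ only through $|N_j|^2$.
\end{itemize}
The $S_3$ invariants of $\sigma$ and $\chi$ are generated by $|\sigma|^2$, $\mathrm{Re}\,\sigma^3$, $\chi^2$ and $\chi\,\mathrm{Im}\,\sigma^3$. CP leaves $\sigma$ fixed and reverses $\chi$, so it removes the last one. It also makes the coefficients of $N_{1,2}^4$ real. This proves Eq.~(\ref{VS}).

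A mass term of the doublets is a Higgs bilinear times a singlet monomial of degree at most two. The bilinears $H^\dagger H$ and $H_s^\dagger H_s$ have charge 0. The only $Z_4$-neutral monomials of nonzero charge are $N_1N_2$ and its conjugate, whose charges are odd. These bilinears therefore come without modular forms.

The trivial singlets among them give $M^2$ and $M_s^2$. The CP-odd $\mathbf 1'$ combination $|H_+|^2-|H_-|^2$ couples to $\chi$. The CP-even doublet formed by $H_-^\dagger H_+$ and its conjugate couples to $\sigma$ and $\sigma^{*2}$, with coefficients that $T$ makes real. The remaining $S_3$ invariant, $i\chi\sigma H_-^\dagger H_++\text{h.c.}$, is odd under CP. If CP is not imposed, this term is present and makes $\psi$ a continuous parameter, as in Setup 1.

Finally, $H^\dagger H_s$ is a doublet of charge 1, so it must be multiplied by $N_1N_2$ or by its conjugate. The first choice has total charge 2 and gives $N_1N_2(Y_+H_+^\dagger+Y_-H_-^\dagger)H_s$. The second would need a doublet form of weight 0, which does not exist. This proves Eq.~(\ref{V2}).

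\end{document}
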